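\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\calO}{\mathcal O}
\newcommand{\calM}{\mathcal M}
\newcommand{\calR}{\mathcal R}
\newcommand{\calL}{\mathcal L}
\newcommand{\jap}[1]{\langle #1\rangle}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\ureg}{u_{\rm reg}}
\newcommand{\usg}{u_{\rm sing}}
\newcommand{\bmu}{\boldsymbol\mu}
\newcommand{\bphi}{\boldsymbol\phi}
\newcommand{\bu}{\mathbf u}
\DeclareMathOperator*{\Res}{Res}
\DeclareMathOperator{\sgn}{sgn}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[The Hawking spectrum in the presence of dispersion]{On the Hawking spectrum of a sonic horizon\\ in the presence of dispersion}
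\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that Hawking radiation persists under quartic short-distance dispersion in one space dimension. The result covers the Gross--Pitaevskii equation linearized around any smooth transonic flow that is uniform near infinity, as well as the superluminal and subluminal Corley--Jacobson models. If $h$ is the dispersive length, the emitted spectrum differs from Hawking's grey-body Planck law by $\calO(h^2)$. The estimate is uniform from zero frequency up to frequencies of order $1/h$, and the rate is optimal. We also expand the effective temperature to all orders in $h^2$, show that the expansion depends only on the Taylor series of the flow at the horizon, and compute the first correction.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Gross--Pitaevskii equation on the line,
\begin{equation}\label{eq:GP}
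ih\partial_t\Psi=-\frac{h^2}{2}\partial_x^2\Psi+V(x)\Psi+g(x)|\Psi|^2\Psi,
\end{equation}
models an elongated Bose--Einstein condensate. The parameter $h>0$ compares the healing length with the length over which the background varies. Let $v(x)$ and $c(x)$ be smooth positive functions, each constant near $+\infty$ and near $-\infty$. With $g=c^2v$ and $V=\frac{h^2}{2}v^{1/2}\partial_x^2(v^{-1/2})-\frac12v^2-c^2$, equation \eqref{eq:GP} has the stationary solution
\[
\Psi_0(x)=v(x)^{-\frac12}\exp\Bigl(\frac ih\int_0^xv\Bigr),
\]
a flow with velocity $v$ and sound speed $c$. We call it \emph{transonic} if $v<c$ for $x<0$, $v>c$ for $x>0$, and $\kappa:=\partial_x(v-c)(0)>0$.

For $h=0$, sound on such a flow obeys a wave equation with an event horizon at $x=0$. Unruh \cite{U81} observed that Hawking's argument \cite{Haw} then predicts a thermal flux of phonons at temperature $\kappa/2\pi$. That argument follows the outgoing waves back to arbitrarily short wavelengths, where the wave equation fails for every $h>0$. Whether the prediction survives is the \emph{trans-Planckian problem}, in the form raised by Jacobson \cite{Jac} and Unruh \cite{U95}. Three decades of numerical and asymptotic calculations indicate that it does. In this paper we prove this in the stationary scattering formulation of \cite{CJ,MP}, and we determine the size and the form of the deviation.

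\subsection{The Gross--Pitaevskii equation linearized around a transonic flow}

Write $\Psi=\Psi_0(1+\frac12\eta+\frac ih\theta)$ and use the coordinate $y=\int_0^xv^{-1}$. Linearization gives the Bogoliubov--de Gennes system
\begin{equation}\label{eq:BdG}
(\partial_t+\partial_y)\eta=-\partial_y(v^{-2}\partial_y\theta),\qquad
(\partial_t+\partial_y)\theta=-c^2\eta+\frac{h^2}{4}\partial_y(v^{-2}\partial_y\eta).
\end{equation}
Let $D=-i\partial_y$. For solutions proportional to $e^{-i\omega t}$ with $\omega>0$, Lemma~\ref{lem:equiv} shows that \eqref{eq:BdG} is equivalent to the scalar equation
\begin{equation}\label{eq:P}
\begin{gathered}
P_hu=0,\qquad P_h:=P_0-h^2Q,\\
P_0:=(D-\omega)w(D-\omega)-DpD,\qquad Q:=D(DaD+q)D,
\end{gathered}
\end{equation}
with $(w,p,a,q)=(v^2,c^2,\frac14v^{-2},0)$. The Corley--Jacobson models \cite{CJ,Cor},
\begin{equation}\label{eq:CJ}
(\partial_t+\partial_xv)(\partial_t+v\partial_x)\phi=\partial_x^2\phi\mp h^2\partial_x^4\phi,
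\end{equation}
also lead to \eqref{eq:P} after multiplication by $v$. In that case $w=v$, $p=v^{-1}$, $a=\pm v^{-3}$ and $q=\mp v^{-1}\partial_y(v^{-1}\partial_yv^{-1})$. We treat \eqref{eq:P} under the following hypothesis.

\medskip
\noindent\textbf{(H)} \emph{The functions $w,p,a,q$ are smooth and real, $w$ and $p$ are positive, and $a$ never vanishes. They are constant on $y\le-L$ and on $y\ge L$, where $q=0$. Moreover, $w-p$ has the sign of $y$, and $\kappa:=(w-p)'(0)/(2w(0))>0$.}
\medskip

The two definitions of $\kappa$ agree. The dispersion is superluminal if $a>0$ and subluminal if $a<0$. We set
\[
s_\pm:=1\pm\sqrt{p/w},\qquad Z:=\sqrt{wp},\qquad w_0:=w(0).
\]
Note that $s_-(0)=0$ and $s_-'(0)=\kappa$.

When $h\omega$ is small, a bounded solution of \eqref{eq:P} consists in $|y|\ge L$ of one decaying exponential and six plane waves, which we normalize to unit flux. They are listed in Subsection~\ref{sec:waves}. Three long waves move away from the horizon. Their amplitudes are $d=(d_1,d_2,d_3)$, where $d_1$ belongs to the wave that escapes upstream. The other three move towards the horizon: a long wave with amplitude $\rho$, and two waves of wavelength $\simeq h$ with amplitudes $\alpha$ (positive norm) and $\beta$ (negative norm). Conservation of flux reads
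\begin{equation}\label{eq:unitarity}
|\rho|^2+|\alpha|^2-|\beta|^2=|d_1|^2+|d_2|^2-|d_3|^2.
\end{equation}
The \emph{Hawking spectrum} is
\[
N_h(\omega):=|\beta|^2\quad\text{for the bounded solution with }d=(1,0,0).
\]
After quantization, the incoming vacuum sends $N_h(\omega)\,d\omega/2\pi$ quanta per unit time upstream, see \cite{CJ,MP}.

\subsection{Main results}

The operator $P_0$ has a regular singular point at the horizon. In Section~\ref{sec:horizon} we construct a smooth solution $\ureg$ of $P_0u=0$ with $\ureg(0)=1$, and a singular solution
\[
\usg=|y|^{i\omega/\kappa}\phi_0,\qquad \phi_0\in C^\infty,\qquad \phi_0(0)=w_0^{-\frac12}.
\]
Given $d\in\C^3$, there are unique numbers $A_0,A_+,A_-$ such that the function equal to $A_0\ureg+A_\pm\usg$ on $\pm y>0$ has outgoing amplitudes $d$. The \emph{grey-body factor} $\Gamma(\omega)\in(0,1]$ is the value of $|A_-|^2$ for $d=(1,0,0)$. It is the probability of transmission from the horizon to $y=-\infty$ in the absence of dispersion.

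\begin{thm}\label{thm:main}
Assume {\rm(H)}. There exist $\delta,h_0>0$ such that the following holds for $0<h\le h_0$ and $0<\omega\le\delta/h$.
\begin{enumerate}[\rm(i)]
\item For every $d\in\C^3$, exactly one bounded solution of \eqref{eq:P} has outgoing amplitudes $d$.

\item For every $M$ there is a constant $C_M$, independent of $h$ and $\omega$, such that
\begin{equation}\label{eq:planck}
\Bigl|\,\omega N_h(\omega)-\frac{\omega\,\Gamma(\omega)}{e^{2\pi\omega/\kappa}-1}\Bigr|\le C_M\,h^2\jap{\omega}^{-M}.
\end{equation}

\item More generally, the solution in {\rm(i)} satisfies
\begin{equation}\label{eq:corr}
\Bigl|\,\omega|\beta|^2-\omega\,\frac{|e^{\pi\omega/\kappa}A_+-A_-|^2}{e^{2\pi\omega/\kappa}-1}\Bigr|\le C_M\,h^2\jap{\omega}^{-M}|d|^2 .
\end{equation}

\item For $d=(1,0,0)$ define the effective temperature by $|\beta/\alpha|^2=e^{-\omega/T_h(\omega)}$. There are real numbers $\mu_j(\omega)$, each determined by $\omega$ and finitely many derivatives of $w,p,a,q$ at $y=0$, such that for every $n$ and every $\omega_1>0$,
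\begin{equation}\label{eq:temp}
\frac{1}{2\pi T_h(\omega)}=\frac1\kappa+\sum_{j=1}^{n-1}h^{2j}\,\frac{\mu_j(\omega)}{\omega}+\calO(h^{2n})\qquad\text{as }h\to0,
\end{equation}
uniformly for $0<\omega\le\omega_1$.

\item With $W:=(w+w_0)/(w-p)$, the first correction is
\begin{equation}\label{eq:mu1}
\frac{\mu_1(\omega)}{\omega}=\frac{1}{2w_0}\Res\bigl(a(W')^2+qW^2\bigr)+\frac{\omega^2}{2}\Res\frac{a}{Zs_-^4},
\end{equation}
where $\Res$ is the coefficient of $y^{-1}$ in the formal Laurent series at $y=0$. There are transonic solutions of \eqref{eq:GP} for which $h^2$ in \eqref{eq:planck} cannot be replaced by $o(h^2)$.
\end{enumerate}
\end{thm}

Neither analyticity nor monotonicity of the flow is assumed. Integrating \eqref{eq:planck} shows that the power emitted in the band $\omega\le\delta/h$ converges to Hawking's luminosity:
\[
\frac1{2\pi}\int_0^{\delta/h}\omega N_h(\omega)\,d\omega=\frac1{2\pi}\int_0^\infty\frac{\omega\,\Gamma(\omega)}{e^{2\pi\omega/\kappa}-1}\,d\omega+\calO(h^2).
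\]
The Hermitian form $d\mapsto|\beta|^2$ determines the two-point function of the outgoing quanta. Part (iii) therefore also gives the convergence of the correlations between the Hawking quanta and their partners to those of the Unruh state \cite{U76}.

By \eqref{eq:unitarity} we have $N_h=(1-|\rho|^2)/(e^{\omega/T_h}-1)$. Part (iv) thus says that, to all orders in $h$, the flow away from the horizon enters the spectrum only through the reflection coefficient. For the models \eqref{eq:CJ}, formula \eqref{eq:mu1} becomes
\begin{equation}\label{eq:CJtemp}
\frac{1}{2\pi T_h(\omega)}=\frac1\kappa\pm\frac{h^2}{2}\Res_{x=0}\frac{\omega^2+(\partial_xv)^2}{(v-1)^4}+\calO(h^4).
\end{equation}
The $h^2$ term vanishes whenever $v-1$ is odd near the horizon, for instance when it is linear or a hyperbolic tangent there.

The theorem concerns stationary scattering, and we do not study the formation of the horizon in time. Emission can occur only below a cutoff frequency of order $1/h$, see \cite{MPa,MP}. Our band is a fixed fraction of that range, and we make no claim about the rest of it.

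\subsection{Proof ideas and discussion}

The long and the short waves merge in a layer of width $h^{2/3}$ around the horizon. The usual approach solves a model equation in that layer and matches it to WKB solutions. We do not describe the solution inside the layer at all.

\subsubsection{A crude bound}
A virial identity near the horizon, combined with a splitting into slow and fast branches elsewhere, bounds every bounded solution by $h^{-2}$ times its amplitudes at infinity. Any fixed power of $h$ would suffice.

\subsubsection{The connection problem in weak form}
We pair the solution with approximate solutions that are \emph{smooth} across the horizon. These exist to all orders in $h^2$, which overcomes the loss $h^{-2}$. As a result the solution has a complete expansion in the sense of distributions, with coefficients built from $(y\pm i0)^{i\mu}$.

\subsubsection{Recovering $\beta$}
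The short waves are invisible in such an expansion. However, their norms are distinguished by the sign of the comoving frequency $\omega-k$. Commuting $P_h$ with a smooth version of the projection onto $k>\omega$ expresses $|\beta|^2$ through a quadratic form with a smooth, compactly supported kernel. The weak expansion can be inserted into this form, and the Planck factor comes from the jump of $|(y+i0)^{i\mu}|$ at the horizon. Since $P_h$ is elliptic at $k=\omega$, the same formula gives rapid decay in $\omega$.

\subsection{References}

For relativistic fields, mathematical derivations of the Hawking effect include \cite{FH,Bac,Haf}. Sonic horizons in condensates were proposed in \cite{GACZ}, and a measurement of their spectrum is reported in \cite{MGKS}.

Robustness under dispersion was first seen numerically in \cite{U95,CJ}. Detailed numerical studies of \eqref{eq:CJ} and \eqref{eq:BdG} are \cite{MPa,MP}. The leading-order law was derived by Fourier--Laplace transforms and matched asymptotics in \cite{BMPS,Cor,US}, and the errors of this method were examined in \cite{CPF,CP}. An exactly solvable flow is treated in \cite{Phi}, and the low frequency limit in \cite{CW}.

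The closest works to ours are \cite{CPF} and \cite{BCV,BCFV}. The latter two apply the turning point theory of equations of Orr--Sommerfeld type with analytic coefficients \cite{Was,LRa,Nis}, and they obtain thermality and the grey-body factor to leading order at fixed frequency. The limiting law in \eqref{eq:planck} is thus well known in physics. To our knowledge, its proof for smooth flows, the sharp uniform error bound, the expansion \eqref{eq:temp} and formula \eqref{eq:mu1} are new. Corrections to the temperature have been proposed on the basis of various approximations \cite{SS,LR,DLS}. The $\omega^2$ term in \eqref{eq:mu1} is of the kind produced by the WKB contour integrals of \cite{LR}.

Three ingredients of our proof are adapted from elsewhere. The continuation of $y^{i\omega/\kappa}$ around the horizon is due to Damour--Ruffini \cite{DR} and Unruh \cite{U76}. The splitting of modes by the sign of the comoving frequency is used in \cite{U95,CJ}. The evaluation of a flux by a commutator is in the spirit of Melrose's boundary pairing \cite{Mel}.

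\subsection{Organization of the paper}

Section~\ref{sec:basic} introduces the conserved flux and the plane waves. Section~\ref{sec:horizon} constructs solutions at the horizon as formal series in $h^2$. The crude bound is proved in Section~\ref{sec:apriori}, and the connection problem is solved in Section~\ref{sec:connection}. Theorem~\ref{thm:main} is deduced in Section~\ref{sec:proof}, except for the computation of $\mu_1$, which is in Appendix~\ref{app:mu1}.

\subsection{Notation and conventions}

A prime denotes $\partial_y$, and $\langle f,\tilde f\rangle=\int f\,\overline{\tilde f}\,dy$. We put $\tau:=h\omega\le\delta$ and $p_h:=p+h^2q$. Constants $C,c_0>0$ never depend on $h$, $\omega$ or the solution. We write $X\lesssim Y$ for $X\le CY$, and
\[
X\preceq Y\qquad\text{for}\qquad X\le C\jap{\omega}^CY .
\]
The numbers $\delta$ and $h_0$ are decreased finitely many times. We fix
\[
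\ell:=L+2,\qquad \Omega:=(-L-3,L+3),\qquad I:=[-L-4,L+4],
\]
and the norms
\[
\tn{f}_l:=\|f\|_{C^l(I)}+\omega^{-1}\|f'\|_{C^l(I)},\qquad
\|f\|_{-l}:=\sup\bigl\{|\langle f,\varphi\rangle|:\varphi\in C_c^\infty(\Omega),\ \|\varphi\|_{C^l}\le1\bigr\}.
\]
Boldface letters denote formal power series in $h^2$.

\section{Basic Properties of the Mode Equation}\label{sec:basic}

\subsection{The conserved flux}

Define
\[
b_h[f]:=wf+\omega^{-1}\bigl(p_h-w+h^2DaD\bigr)Df .
\]
Then
\begin{equation}\label{eq:Pb}
P_hf=-\omega\bigl(Db_h[f]+w(D-\omega)f\bigr).
\end{equation}
The flux is the Hermitian Wronskian
\[
F_h[f,\tilde f]:=\frac12\Bigl(f\,\overline{b_h[\tilde f]}+b_h[f]\,\overline{\tilde f}\Bigr)+\frac{h^2a}{2i\omega}\Bigl(f''\,\overline{\tilde f'}-f'\,\overline{\tilde f''}\Bigr).
\]
Differentiation gives Green's formula
\begin{equation}\label{eq:green}
\omega\,F_h[f,\tilde f]'=\frac1{2i}\Bigl(P_hf\;\overline{\tilde f}-f\;\overline{P_h\tilde f}\Bigr).
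\end{equation}
It remains valid if one of $f,\tilde f$ is a distribution and the other is smooth.

\begin{lemma}\label{lem:equiv}
Let $(w,p,a,q)=(v^2,c^2,\frac14v^{-2},0)$. The formula $u=\eta+w^{-1}\theta'$ gives a bijection from the solutions $e^{-i\omega t}(\eta,\theta)$ of \eqref{eq:BdG} to the solutions of \eqref{eq:P}. Its inverse is $\eta=Du/\omega$, $\theta=b_h[u]/(i\omega)$.
\end{lemma}

\begin{proof}
Put $b=i\omega\theta$. The first equation of \eqref{eq:BdG} says that $Du=\omega\eta$. The definition of $u$ then reads $Db+w(D-\omega)u=0$, and the second equation reads $(D-\omega)b=-(p+h^2DaD)Du$. Subtracting these gives $b=b_h[u]$, so $P_hu=0$ by \eqref{eq:Pb}. Every step can be reversed.
\end{proof}

In terms of the Bogoliubov components $\mathsf u,\mathsf v=\frac12\eta\pm\frac ih\theta$ one finds
\[
|\mathsf u|^2-|\mathsf v|^2+\frac hw\Im(\bar{\mathsf u}\mathsf u'+\bar{\mathsf v}\mathsf v')=\frac{2}{h\omega}F_h[u,u].
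\]
Thus $F_h$ is a constant multiple of the usual norm current, and our amplitudes are the usual Bogoliubov coefficients.

\subsection{Slow and fast waves}\label{sec:waves}

Freezing the coefficients and omitting $q$ leads to the dispersion relation
\begin{equation}\label{eq:disp}
P(y,k):=w(k-\omega)^2-pk^2-h^2ak^4=0 .
\end{equation}
For $k=\omega\sigma$ it becomes $w(\sigma-1)^2=p\sigma^2+\tau^2a\sigma^4$, and for $k=\xi/h$ it becomes $w(\xi-\tau)^2=p\xi^2+a\xi^4$. Let $y$ stay outside a fixed neighborhood of $0$ and let $\delta$ be small. The implicit function theorem yields two \emph{slow} and two \emph{fast} roots,
\begin{equation}\label{eq:roots}
\begin{aligned}
k&=\omega\sigma_\pm(y,\tau^2),&\sigma_\pm(y,0)&=1/s_\pm,\\
k&=h^{-1}\xi_\pm(y,\tau),&\xi_\pm(y,0)&=\pm\sqrt{(w-p)/a},
\end{aligned}
\end{equation}
with $\sigma_\pm,\xi_\pm$ smooth. The slow roots are real. The fast roots are real on the \emph{oscillatory side} $ay>0$. On the \emph{evanescent side} $ay<0$ they are complex conjugate, with $|\Im\xi_\pm|\ge c_0$.

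For $|y|\ge L$ and any root $k$, the function $e^{iky}$ solves \eqref{eq:P}, and \eqref{eq:Pb} gives
\begin{equation}\label{eq:bwave}
b_h[e^{iky}]=w(\omega/k-1)e^{iky}.
\end{equation}
By \eqref{eq:green}, $F_h[e^{iky},e^{i\tilde ky}]$ is constant for any two roots. It therefore vanishes unless $\tilde k=\bar k$. For a real root the flux of $e^{iky}$ is $-\partial_kP/(2\omega)$. This equals $\pm Z+\calO(\tau^2)$ for the slow roots and $\tau^{-1}(a\xi_\pm^3+\calO(\tau))$ for the fast ones. Multiplying by positive constants, we obtain six normalized waves:
\[
\begin{array}{c|c|c|c|c|c}
\text{wave}&\text{amplitude}&\text{region}&k&\text{flux}&\sgn(\omega-k)\\\hline
e_1&d_1&y\le-L&\omega\sigma_-&-1&+\\
e_2&d_2&y\ge L&\omega\sigma_+&+1&+\\
e_3&d_3&y\ge L&\omega\sigma_-&-1&-\\\hline
e_\rho&\rho&y\le-L&\omega\sigma_+&+1&+\\
e_\alpha&\alpha&y\sgn a\ge L&\xi_-/h&-\sgn a&+\\
e_\beta&\beta&y\sgn a\ge L&\xi_+/h&\sgn a&-
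\end{array}
\]
The last column is the sign of the norm. The group velocity $-\partial_kP/\partial_\omega P$ has the sign of the product of the last two columns, so the first three waves are outgoing and the last three are incoming. The slow waves are also defined for $h=0$. The waves $e_\alpha,e_\beta$ have modulus $\simeq\tau^{1/2}$.

The only unbounded exponential is one of the two fast waves on the evanescent side. Hence the bounded solutions of \eqref{eq:P} form a space of dimension three. Equating the fluxes at the two ends gives \eqref{eq:unitarity}. We measure a bounded solution by
\[
\calM:=|d|+|\rho|+\omega^{\frac12}\bigl(|\alpha|+|\beta|\bigr).
\]
Each of its six plane wave components has modulus $\lesssim\calM$.

\section{Solving from the Horizon}\label{sec:horizon}

\subsection{Smooth solutions}

Let $h=0$ and $b=b_0[f]$. Introduce Riemann invariants $r_\pm$ by
\[
f=Z^{-\frac12}(r_++r_-),\qquad b=Z^{\frac12}(r_+-r_-).
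\]
By \eqref{eq:Pb}, the equation $P_0f=\omega\varphi$ amounts to
\begin{equation}\label{eq:fb}
(w-p)Df=\omega(wf-b),\qquad Db=w(\omega f-Df)-\varphi .
\end{equation}
With $\gamma:=Z'/(2Z)$, for $y\neq0$ this is equivalent to
\begin{equation}\label{eq:r}
r_\pm'=\frac{i\omega}{s_\pm}r_\pm+\gamma r_\mp\mp\tilde\varphi,\qquad \tilde\varphi:=\frac{i\varphi}{2\sqrt Z}.
\end{equation}
For such a solution,
\begin{equation}\label{eq:fprime}
f'=i\omega Z^{-\frac12}\Bigl(\frac{r_+}{s_+}+\frac{r_-}{s_-}\Bigr),\qquad F_0[f,f]=|r_+|^2-|r_-|^2 .
\end{equation}

\begin{lemma}\label{lem:smooth}
Let $\omega>0$, $\varphi\in C^\infty(I)$ and $\lambda\in\C$. There is $f\in C^\infty(I)$, depending linearly on $(\varphi,\lambda)$, such that $P_0f=\omega\varphi$, $f(0)=\lambda$, and
\[
\tn f_l\preceq|\lambda|+\|\varphi\|_{C^l}\qquad\text{for every }l.
\]
\end{lemma}

\begin{proof}
Write $1/s_-=1/(\kappa y)+\Theta'$ with $\Theta$ smooth. We solve \eqref{eq:r} with $r_+(0)=w_0^{1/2}\lambda$ and $r_-(0)=0$ through the Volterra system
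\begin{align*}
r_+(y)&=e^{i\omega\int_0^y1/s_+}\,r_+(0)+\int_0^ye^{i\omega\int_z^y1/s_+}(\gamma r_--\tilde\varphi)(z)\,dz,\\
r_-(y)&=y\int_0^1t^{-i\omega/\kappa}e^{i\omega(\Theta(y)-\Theta(ty))}(\gamma r_++\tilde\varphi)(ty)\,dt .
\end{align*}
The oscillatory factors have modulus one. So there is a unique continuous solution, and $\|r_\pm\|_{C^0}\lesssim|\lambda|+\|\varphi\|_{C^0}$. The second formula gives
\[
\|r_-/y\|_{C^l}\preceq\|r_+\|_{C^l}+\|\varphi\|_{C^l},
\]
and the equation for $r_+$ gives $\|r_+\|_{C^{l+1}}\preceq\|r_+\|_{C^l}+\|r_-\|_{C^l}+\|\varphi\|_{C^l}$. The lemma follows by induction on $l$ and \eqref{eq:fprime}.
\end{proof}

Let $\ureg$ be the solution with $\varphi=0$ and $\lambda=1$. Its flux, evaluated at $y=0$, is $w_0$. Hence
\begin{equation}\label{eq:nondeg}
\text{the coefficient of $e_\rho$ in $\ureg$ has modulus at least }w_0^{1/2}.
\end{equation}
Repeated use of Lemma~\ref{lem:smooth} extends $\ureg$ to a series $\bu_{\rm reg}$ with smooth coefficients such that $P_h\bu_{\rm reg}=0$.

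\subsection{Singular solutions}

In the rest of this section $\omega>0$ is fixed and $\mu_0:=\omega/\kappa$. Let $\calL$ be the space of functions $y^{-n}\phi$ with $n\ge0$ and $\phi\in C^\infty(I)$. Each element of $\calL$ has a formal Laurent series at $0$. Let $P_h^\mu$ and $Q^\mu$ be obtained from $P_h$ and $Q$ by replacing $D$ with $D+\mu/y$. These operators act on $\calL$, and $P_h(|y|^{i\mu}\phi)=|y|^{i\mu}P_h^\mu\phi$ for $y\ne0$. For integers $n$,
\begin{equation}\label{eq:indicial}
P_0^\mu y^n=2w_0\kappa\,(\mu-in)(\mu-\mu_0-in)\,y^{n-1}\mod y^nC^\infty(I).
\end{equation}

\begin{lemma}\label{lem:singular}
There are series $\bmu=\sum h^{2j}\mu_j$ with $\mu_j\in\R$ and $\bphi=\sum h^{2j}\phi_j$ with $\phi_j\in\calL$ such that $P_h^{\bmu}\bphi=0$. The function $\phi_0$ is smooth with $\phi_0(0)=w_0^{-1/2}$, and the flux of $|y|^{i\bmu}\bphi$ equals $-1$ on both sides of $0$. Each $\mu_j$ is determined by $\omega$ and finitely many derivatives of $w,p,a,q$ at $0$. With $\usg:=|y|^{i\mu_0}\phi_0$,
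\begin{equation}\label{eq:mu1res}
2\omega\mu_1=\Res\bigl(a|\usg''|^2+q|\usg'|^2\bigr).
\end{equation}
\end{lemma}

\begin{proof}
We first show that $P_0^{\mu_0}\phi=\varphi\in\calL$ can be solved in $\calL$ as soon as it can be solved in formal Laurent series, and with the same Laurent series. By Borel's lemma it suffices to find a flat solution when $\varphi$ is flat at $0$. Lemma~\ref{lem:smooth} gives a smooth $f$ with $P_0f=|y|^{i\mu_0}\varphi$ and $f(0)=0$. By \eqref{eq:indicial} with $\mu=0$, the function $f$ is flat. Then $\phi=|y|^{-i\mu_0}f$ is the required solution.

For $\mu=\mu_0$ the coefficient in \eqref{eq:indicial} vanishes only for $n=0$. This yields $\phi_0$. At order $h^{2j}$ we have to solve
\begin{equation}\label{eq:orderj}
P_0^{\mu_0}\phi_j+\mu_j\varphi_*=\varphi_j,\qquad
\varphi_*:=\partial_\mu P_0^\mu\phi_0\big|_{\mu=\mu_0}=\frac{2\omega w_0\phi_0(0)}{y}\mod C^\infty(I),
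\end{equation}
where $\varphi_j\in\calL$ is built from the previous terms. We solve in increasing powers of $y$. The equation at the power $y^{-1}$ determines $\mu_j\in\C$. The other equations determine the Laurent coefficients of $\phi_j$ except the constant one, which we set to zero. Each step involves finitely many Taylor coefficients of $w,p,a,q$.

Derivatives have residue zero, so $D+\mu_0/y$ is symmetric for the form $\Res(f\overline{\tilde f})$. Pairing \eqref{eq:orderj} for $j=1$, where $\varphi_1=Q^{\mu_0}\phi_0$, with $\phi_0$ therefore gives \eqref{eq:mu1res}.

Next, $|y|^{-i\mu_0}b_0[\usg]$ is smooth, with value $-w_0\phi_0(0)$ at $y=0$. Hence $\usg$ has flux $-1$. The flux of $|y|^{i\bmu}\bphi$ has the form $|y|^{-2\Im\bmu}\bigl(-1+\sum_{j\ge1}h^{2j}F^{(j)}\bigr)$ with $F^{(j)}\in\calL$, and it is constant on each side of $0$. If $\mu_j$ were the first non-real coefficient, the derivative of $F^{(j)}$ would be $-2\Im\mu_j/y$, which has non-zero residue. Thus $\bmu$ is real. An element of $\calL$ that is constant on each side of $0$ takes the same value on both. Multiplying $\bphi$ by a scalar series $1+\calO(h^2)$ makes the flux equal to $-1$.
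\end{proof}

The invariants of $\usg$ satisfy $|r_-|^2-|r_+|^2=1$, and $r_+\to0$ as $y\to0$. Gronwall's inequality for \eqref{eq:r} gives $1\le|r_-(-L)|\lesssim1$ uniformly in $\omega$. Since $\ureg,\usg$ form a fundamental system on each half-line, the numbers $A_0,A_\pm$ of the introduction are well defined, and
\begin{equation}\label{eq:Gamma}
c_0\le\Gamma(\omega)=|r_-(-L)|^{-2}\le1 .
\end{equation}

The distributions $(y\pm i0)^z$ are entire in $z$ and obey the usual rules for differentiation and multiplication by $y$, see \cite[Section 3.2]{Hor}. So $(y\pm i0)^{i\mu}\phi$ is defined for $\phi\in\calL$, and $P_h$ maps it to $(y\pm i0)^{i\mu}P_h^\mu\phi$. Taylor expansion at $\mu_0$ defines two series of distributions,
\[
\bu^\pm:=(y\pm i0)^{i\bmu}\bphi,\qquad P_h\bu^\pm=0 .
\]
They equal $|y|^{i\bmu}\bphi$ for $y>0$ and $e^{\mp\pi\bmu}|y|^{i\bmu}\bphi$ for $y<0$.

\begin{lemma}\label{lem:classify}
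Every series $\bu$ with coefficients in $\mathcal D'(\Omega)$ and $P_h\bu=0$ has the form
\[
\bu=\mathbf A_0\bu_{\rm reg}+\mathbf C_+\bu^++\mathbf C_-\bu^-
\]
with scalar series $\mathbf A_0,\mathbf C_\pm$.
\end{lemma}

\begin{proof}
By induction on the order, it suffices to show that the leading terms of the three series span the kernel of $P_0$ in $\mathcal D'(\Omega)$. As $\mu_0\ne0$, they span the same space as $\ureg$ and $1_{\pm y>0}\usg$. Modulo this space, an element of the kernel equals $\lambda1_{y>0}\ureg+\sum_{j\le n}\lambda_j\delta_0^{(j)}$, where $\delta_0$ is the Dirac mass. We compute
\[
P_0(1_{y>0}\ureg)=2i\omega w_0\delta_0,\qquad
P_0\delta_0^{(j)}=2w_0\kappa(j+1+i\mu_0)\delta_0^{(j+1)}+\text{lower derivatives}.
\]
Hence all $\lambda_j$ vanish, and then $\lambda=0$.
\end{proof}

\section{A Polynomial Bound}\label{sec:apriori}

We return to exact solutions with $h>0$.

\begin{prop}\label{prop:crude}
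Every bounded solution of \eqref{eq:P} satisfies $\|u\|_{L^\infty(\R)}\lesssim h^{-2}\calM$.
\end{prop}

We use the variables
\[
X=(J,B,\zeta,\nu):=\bigl(\omega u,\ \omega b_h[u],\ Du,\ ha(Du)'\bigr).
\]
By \eqref{eq:Pb} and the definition of $b_h$, they satisfy
\begin{equation}\label{eq:X}
J'=i\omega\zeta,\qquad B'=i\omega w(J-\zeta),\qquad h\zeta'=\nu/a,\qquad h\nu'=(p_h-w)\zeta+wJ-B .
\end{equation}
In particular $|X'|\lesssim h^{-1}|X|$.

\subsection{A virial estimate near the horizon}

\begin{lemma}\label{lem:virial}
There is $y_0\in(0,L)$ such that, for $h$ and $\tau$ small and $\calR:=\max_\pm|X(\pm y_0)|$,
\[
\|X\|^2_{L^2(-y_0,y_0)}\lesssim\calR\bigl(\calR+\|u\|_{L^\infty(-L,L)}\bigr).
\]
\end{lemma}

\begin{proof}
Let
\[
\mathcal H:=\frac{|\nu|^2}{a}-p_h|\zeta|^2+w|\zeta-J|^2+2\Re(\bar\zeta B),\qquad
\mathcal K:=h\Re(\bar\zeta\nu)-\Im(\bar uB).
\]
From \eqref{eq:X} and $u'=i\zeta$ we get
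\[
\mathcal H'=w'|\zeta-J|^2-p_h'|\zeta|^2+(1/a)'|\nu|^2,\qquad
\mathcal K'=-w|\zeta-J|^2+p_h|\zeta|^2+|\nu|^2/a .
\]
Since $\kappa>0$, we can choose $\lambda_0$ with $p'(0)<\lambda_0w_0<w'(0)$. For small $|y|$ and $h$,
\[
(\mathcal H+\lambda_0\mathcal K)'\ge c_0\bigl(|\zeta|^2+|J|^2\bigr)-C|\nu|^2 .
\]
Write $\|\cdot\|$ for the norm of $L^2(-y_0,y_0)$, and let $E^2:=\|\zeta\|^2+\|J\|^2$. The constants below do not depend on the small number $y_0$. Integration gives
\begin{equation}\label{eq:E}
E^2\lesssim\|\nu\|^2+\calR\bigl(\calR+\|u\|_{L^\infty(-L,L)}\bigr).
\end{equation}

It remains to absorb $\|\nu\|^2$. Put $\varepsilon:=\sup_{|y|\le y_0}|p_h-w|+\tau+h$. By \eqref{eq:X},
\[
h(wJ-B)'=hw'J+i\tau w(2\zeta-J),
\]
which has norm $\lesssim\varepsilon E$. Multiply the last equation of \eqref{eq:X} by $h\bar\nu'$ and the third by $\bar\nu$, and integrate by parts. Since $a$ has a fixed sign,
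\[
\|h\nu'\|^2\lesssim\varepsilon\|h\nu'\|E+\varepsilon\|\nu\|E+\calR^2,\qquad
\|\nu\|^2\lesssim\|h\nu'\|E+\calR^2 .
\]
The second inequality gives $\|\nu\|\lesssim\|h\nu'\|+E+\calR$. The first then gives $\|h\nu'\|\lesssim\varepsilon^{1/2}E+\calR$, and therefore
\[
\|\nu\|^2\lesssim\varepsilon^{\frac12}E^2+\calR E+\calR^2 .
\]
For $y_0,h,\tau$ small, this and \eqref{eq:E} bound $E$, $\|\nu\|$ and $\|h\nu'\|$ as required. The last equation of \eqref{eq:X} then bounds $\|B\|$.
\end{proof}

\subsection{Solving from infinity}

Fix $y_0$ as in Lemma~\ref{lem:virial}, and decrease $\delta$ so that \eqref{eq:roots} holds for $|y|\ge y_0/2$. Let $\Sigma:=\sup_{|y|\le L}|X|$.

\begin{lemma}\label{lem:outer}
For $y_0\le|y|\le L$ we have $|X(y)|\lesssim h^{-1}\calM+e^{-c_0/h}\Sigma$.
\end{lemma}

\begin{proof}
If $p_h$ is replaced by $p$, the matrix of \eqref{eq:X} has the eigenvalues $ik$, where $k$ runs through the roots of \eqref{eq:disp}. The eigenvectors are
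\[
\bigl(t,\ wt(t-1),\ 1,\ iahk\bigr),\qquad t:=\omega/k .
\]
By \eqref{eq:roots} they are smooth in $(y,\tau)$ up to $\tau=0$. There they equal $(s_\pm,\pm Zs_\pm,1,0)$ and $(0,0,1,ia\xi_\pm)$, and so they are linearly independent. For small $\delta$, the matrix $U(y,\tau)$ with these columns and its inverse are thus bounded in $C^1$ on $y_0/2\le|y|\le L$. The vector $Y=U^{-1}X$ solves
\[
Y'=\bigl(i\operatorname{diag}(k)+\calO(1)\bigr)Y ,
\]
where the error also contains the contribution of $q$. At $y=\pm L$, each plane wave component of $u$ contributes $\lesssim h^{-1}\calM$ to $Y$. On the oscillatory side all roots are real, and the claim follows from Gronwall's inequality.

On the evanescent side, use $r=L-|y|\in[0,L-y_0/2]$ as the variable. Let $Y^\sharp$ be the fast component that grows with $r$, and let $Y^\flat$ consist of the other three. Since $u$ is bounded, the second fast component vanishes at $r=0$. Hence $|Y^\flat(0)|\lesssim h^{-1}\calM$. We have
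\[
\frac{d}{dr}|Y^\flat|^2\le C|Y^\flat||Y|,\qquad
\frac{d}{dr}|Y^\sharp|^2\ge\frac{c_0}{h}|Y^\sharp|^2-C|Y^\sharp||Y| .
\]
For small $h$ the cone $|Y^\sharp|\ge|Y^\flat|$ is therefore forward invariant, and inside it $|Y^\sharp|$ grows at an exponential rate $\gtrsim1/h$. Let $r\le L-y_0$. If $Y(r)$ lies in the cone, following the solution up to $L-y_0/2$ gives $|Y(r)|\lesssim e^{-c_0/h}\Sigma$ with a new $c_0$. Otherwise $Y$ lies outside the cone on all of $[0,r]$, and Gronwall's inequality gives $|Y(r)|\lesssim|Y^\flat(0)|$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:crude}]
Let $\calR_*:=h^{-1}\calM+e^{-c_0/h}\Sigma$. Integrating $u'=i\zeta$ from the oscillatory end gives $\|u\|_{L^\infty(-L,L)}\lesssim\calM+\Sigma$. The two lemmas and $|X'|\lesssim h^{-1}|X|$ yield
\[
\Sigma^2\lesssim\calR_*^2+h^{-1}\|X\|^2_{L^2(-y_0,y_0)}\lesssim h^{-1}\calR_*(\calR_*+\Sigma).
\]
Thus $\Sigma\lesssim h^{-1}\calR_*$, and so $\Sigma\lesssim h^{-2}\calM$ for small $h$. This bounds $u$ on $[-L,L]$. Outside this interval the plane waves are $\lesssim\calM$, and the decaying exponential is largest at the endpoint.
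\end{proof}

\section{The Connection Problem}\label{sec:connection}

\subsection{Expansion in the sense of distributions}

\begin{prop}\label{prop:weak}
There are $u_j\in\mathcal D'(\Omega)$ and $\rho_j\in\C$, depending only on $\omega$ and $d$ and linear in $d$, with the following property. For every $n\ge1$ there is $l$ such that $\|u_j\|_{-l}+|\rho_j|\preceq|d|$ for $j<n$, and every bounded solution with outgoing amplitudes $d$ satisfies
\[
\Bigl\|u-\sum_{j<n}h^{2j}u_j\Bigr\|_{-l}+\Bigl|\rho-\sum_{j<n}h^{2j}\rho_j\Bigr|\preceq h^{2n}\calM .
\]
\end{prop}

\begin{proof}
Fix a real $\vartheta\in C_c^\infty(-L-4,L+4)$ equal to $1$ on $\Omega$. For $f\in C^\infty(I)$ and an exponential solution $e$ on one of the half-lines $\pm y\ge L$, let
\[
\Lambda_h[f,e]:=\int_{\pm y\ge L}\vartheta'F_h[f,e]\,dy .
\]
Green's formula gives
\begin{equation}\label{eq:dual}
-\frac{1}{2i\omega}\int\vartheta\,(P_hf)\,\bar u\,dy=\bar\rho\,\Lambda_h[f,e_\rho]+\sum_{m=1}^3\bar d_m\Lambda_h[f,e_m]+\sum_{e}\Lambda_h[f,e],
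\end{equation}
where the last sum runs over the three fast components of $u$, including the decaying one.

Each fast component $e$ is $\lesssim h^{-2}\calM$ by Proposition~\ref{prop:crude}. By \eqref{eq:bwave}, $F_h[f,e]$ is $\bar e$ times a combination of $f$, $f'/\omega$, $f''/\omega$, $f'''/\omega$ with bounded constant coefficients. Since $|k|\simeq1/h$, repeated integration by parts shows that the last sum in \eqref{eq:dual} is $\lesssim h^{2n}\calM\tn f_{2n+4}$.

For a normalized slow wave $e$, Taylor's formula in $\tau^2=h^2\omega^2$ gives an expansion
\[
\Lambda_h[f,e]\sim\sum_jh^{2j}\Lambda_e^{(j)}[f].
\]
Its coefficients are $\preceq\tn f_2$, and the remainder after $n$ terms is $\preceq h^{2n}\tn f_2$. The number $\Lambda^{(0)}_{e_\rho}[\ureg]$ is the coefficient of $e_\rho$ in $\ureg$. By \eqref{eq:nondeg}, we may therefore prescribe $\Lambda^{(0)}_{e_\rho}[f]$ instead of $f(0)$ in Lemma~\ref{lem:smooth}, with the same estimates.

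Given $\varphi\in C_c^\infty(\Omega)$ and $\lambda\in\C$, define $f_j$ recursively by
\[
P_0f_0=2i\omega\varphi,\quad \Lambda^{(0)}_{e_\rho}[f_0]=\lambda;\qquad
P_0f_j=Qf_{j-1},\quad\sum_{m=0}^j\Lambda^{(m)}_{e_\rho}[f_{j-m}]=0\quad(j\ge1).
\]
Because $Q$ ends with a factor $D$, we have $\|\omega^{-1}Qf\|_{C^l}\lesssim\tn f_{l+3}$. Hence no negative power of $\omega$ appears, and
\[
\tn{f_j}_l\preceq|\lambda|+\|\varphi\|_{C^{l+3j}}.
\]
Insert $f=\sum_{j\le n}h^{2j}f_j$ into \eqref{eq:dual}. Since $P_hf=2i\omega\varphi-h^{2n+2}Qf_n$ and $|u|\lesssim h^{-2}\calM$, we obtain for some $l=l(n)$
\[
\Bigl|\langle\varphi,u\rangle+\lambda\bar\rho+\sum_{m=1}^3\bar d_m\Lambda_h[f,e_m]\Bigr|\preceq h^{2n}\calM\bigl(|\lambda|+\|\varphi\|_{C^l}\bigr).
\]
It remains to define $\langle\varphi,u_j\rangle+\lambda\bar\rho_j$ as the coefficient of $h^{2j}$ in $-\sum_m\bar d_m\Lambda_h[f,e_m]$. This coefficient does not depend on $n\ge j$.
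\end{proof}

\subsection{A commutator formula for $\beta$}

Fix an even real $\psi\in C_c^\infty(-1,1)$ with $\psi(0)=1$, and define
\[
\Pi f(y):=\frac12f(y)+\frac{i}{2\pi}\,{\rm p.v.}\!\int\frac{\psi(y-z)\,e^{i\omega(y-z)}}{y-z}f(z)\,dz .
\]
For all $k\in\C$,
\[
\Pi e^{iky}=\chi(k-\omega)e^{iky},\qquad \chi(k):=\frac12+\frac1{2\pi}\int\psi(z)\frac{\sin kz}{z}\,dz .
\]
On the real line $\chi'$ is a Schwartz function, $\chi(-\infty)=0$ and $\chi(+\infty)=1$. Put
\[
K_h:=\frac1{2i}[P_h,\Pi].
\]
The operator $\Pi$ commutes with $D$. If $\mathsf c$ is one of $w,p,a,q$, then $[\mathsf c,\Pi]$ has the kernel
\[
\frac{i}{2\pi}\,\frac{\mathsf c(y)-\mathsf c(z)}{y-z}\,\psi(y-z)\,e^{i\omega(y-z)},
\]
which is smooth and supported in $[-L-1,L+1]^2$. Thus the kernel of $K_h$ is $e^{i\omega(y-z)}$ times a polynomial in $\omega$ and $h^2$ with fixed coefficients in $C_c^\infty((-\ell,\ell)^2)$. In particular, for every $l$,
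\begin{equation}\label{eq:Kbound}
|\langle K_hf,\tilde f\rangle|\preceq\|f\|_{-l}\|\tilde f\|_{-l}.
\end{equation}
Let $\chi_1,\chi_2,\chi_3,\chi_\rho,\chi_\alpha,\chi_\beta$ be the values of $\chi(k-\omega)$ at the six wave numbers, and set
\[
S:=\chi_1|d_1|^2+\chi_2|d_2|^2-\chi_3|d_3|^2-\chi_\rho|\rho|^2 .
\]

\begin{lemma}\label{lem:commutator}
For every $n$, every bounded solution satisfies
\begin{equation}\label{eq:beta}
\omega|\beta|^2=\langle K_hu,u\rangle-\omega S+\calO(h^n\calM^2).
\end{equation}
If $\omega\ge1$, then for all $M$ and $l$,
\begin{equation}\label{eq:betalarge}
\bigl|\,\omega|\beta|^2-\omega|d_3|^2\bigr|\lesssim\omega^{-M}\bigl(\|u\|_{-l}^2+\calM^2\bigr).
\end{equation}
\end{lemma}

\begin{proof}
Integrate \eqref{eq:green} for the pair $(\Pi u,u)$ over $[-\ell,\ell]$. Near $\pm\ell$, the operator $\Pi$ multiplies each exponential component of $u$ by a constant. The cross terms and the decaying exponential carry no flux. The table in Subsection~\ref{sec:waves} therefore gives, for either sign of $a$,
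\[
\langle K_hu,u\rangle=\omega\,F_h[\Pi u,u]\Big|_{-\ell}^{\ell}=\omega\bigl(\chi_\beta|\beta|^2-\chi_\alpha|\alpha|^2+S\bigr).
\]
For the fast waves $k-\omega=(\xi_\pm-\tau)/h$. Hence $\chi_\beta-1$ and $\chi_\alpha$ are $\calO(h^n)$, which proves \eqref{eq:beta}.

Now let $\omega\ge1$. The slow waves satisfy $|k-\omega|\gtrsim\omega$, and $k>\omega$ only for $e_3$. Thus $S=-|d_3|^2+\calO(\omega^{-M-1}\calM^2)$. To estimate the commutator, write
\[
e^{-i\omega y}P_he^{i\omega y}=-\omega^2(p_h+\tau^2a)+\omega R .
\]
Here $p_h+\tau^2a\ge c_0$, and $R$ is a differential operator of order four whose coefficients are bounded with all derivatives, uniformly in $h$ and $\omega$. Since $P_h$ is symmetric and $P_hu=0$,
\[
\langle u,e^{i\omega y}\varphi\rangle=\omega^{-1}\Bigl\langle u,\ e^{i\omega y}R\,\frac{\varphi}{p_h+\tau^2a}\Bigr\rangle\qquad\text{for }\varphi\in C_c^\infty(\Omega).
\]
Iterating $n$ times gives $\|e^{-i\omega y}u\|_{-l-4n}\lesssim\omega^{l-n}\|u\|_{-l}$. In view of the form of the kernel, $|\langle K_hu,u\rangle|\lesssim\omega^{-M}\|u\|^2_{-l}$. As $h\le\delta/\omega$, estimate \eqref{eq:betalarge} follows from \eqref{eq:beta}.
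\end{proof}

We can now control the incoming amplitudes by the outgoing ones.

\begin{prop}\label{prop:M}
Every bounded solution satisfies $\calM\preceq|d|$.
\end{prop}

\begin{proof}
By \eqref{eq:unitarity},
\begin{equation}\label{eq:alpha}
|\rho|^2+|\alpha|^2\le|\beta|^2+|d|^2 .
\end{equation}
Proposition~\ref{prop:weak} with $n=1$ gives $\|u\|_{-l}+|\rho|\preceq|d|+h^2\calM$. Combining this with \eqref{eq:Kbound}, \eqref{eq:beta} and \eqref{eq:alpha}, we find a constant $C_1$ such that
\[
\calM\le C_1\jap\omega^{C_1}\bigl(|d|+h^2\calM\bigr).
\]
If $\jap\omega^{C_1}\le h^{-1}$, the last term is absorbed for small $h$. Otherwise $\omega\ge1$ and $\omega^{-C_1}\lesssim h$. In that case \eqref{eq:alpha}, Proposition~\ref{prop:crude}, and \eqref{eq:betalarge} with $l=0$ and $M=5C_1$ give
\[
\calM^2\lesssim\omega|d|^2+\omega|\beta|^2\lesssim\omega|d|^2+h^5h^{-4}\calM^2 ,
\]
and the last term is again absorbed.
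\end{proof}

From now on $\delta$ and $h_0$ are fixed. Insert Proposition~\ref{prop:weak} into \eqref{eq:beta} and expand $\chi_1,\chi_2,\chi_3,\chi_\rho$ in $\tau^2$. By \eqref{eq:Kbound} and Proposition~\ref{prop:M}, there are numbers $\mathsf n_j=\mathsf n_j(\omega,d)$ such that for all $n$,
\begin{equation}\label{eq:nexp}
|\mathsf n_j|\preceq|d|^2,\qquad \Bigl|\,\omega|\beta|^2-\sum_{j<n}h^{2j}\mathsf n_j\Bigr|\preceq h^{2n}|d|^2 .
\end{equation}

\subsection{Computing the coefficients}

Fix $\omega$ and $d$. By Proposition~\ref{prop:M} and Proposition~\ref{prop:crude}, the map $u\mapsto d$ is injective on the three-dimensional space of bounded solutions. It is therefore bijective, and for each small $h$ we have a solution with outgoing amplitudes $d$.

Its expansion $\bu:=\sum h^{2j}u_j$ satisfies $P_h\bu=0$, so it has the form given in Lemma~\ref{lem:classify}. On $\pm y>0$ it equals $\mathbf A_0\bu_{\rm reg}+\mathbf A_\pm|y|^{i\bmu}\bphi$, where
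\begin{equation}\label{eq:AC}
\mathbf A_+=\mathbf C_++\mathbf C_-,\qquad \mathbf A_-=e^{-\pi\bmu}\mathbf C_++e^{\pi\bmu}\mathbf C_- .
\end{equation}
On $L<|y|<L+3$ the fast components of $u$ are $\calO(h^n)$ as distributions, for every $n$. Hence in that region $\bu$ is the Taylor series of the slow part of $u$, with $\rho$ replaced by $\boldsymbol\rho:=\sum h^{2j}\rho_j$. In particular, the leading terms of $\mathbf A_0,\mathbf A_\pm$ are the numbers $A_0,A_\pm$ of the introduction.

\begin{prop}\label{prop:series}
As formal power series,
\[
\sum_jh^{2j}\mathsf n_j=\omega\,\frac{|e^{\pi\bmu}\mathbf A_+-\mathbf A_-|^2}{e^{2\pi\bmu}-1}.
\]
\end{prop}

\begin{proof}
The number $S$ is the contribution of the slow waves to $F_h[\Pi u,u]\big|_{-\ell}^\ell$. By the preceding discussion,
\begin{equation}\label{eq:formal}
\sum_jh^{2j}\mathsf n_j=\langle K_h\bu,\bu\rangle-\omega\,F_h[\Pi\bu,\bu]\Big|_{-\ell}^\ell .
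\end{equation}
The Fourier transforms of $(y\pm i0)^z$ and of their $z$-derivatives are supported in $\pm k\ge0$. After multiplication of these distributions by a test function, the transforms decay rapidly as $k\to\mp\infty$. Since $\chi-1_{k>0}$ also decays rapidly,
\[
\Pi\bu=\mathbf C_+\bu^++\mathbf f\qquad\text{near }[-\ell,\ell],
\]
where $\mathbf f$ has smooth coefficients. Thus $K_h\bu=\frac1{2i}P_h\mathbf f$, and Green's formula gives $\langle K_h\bu,\bu\rangle=\omega F_h[\mathbf f,\bu]\big|_{-\ell}^\ell$. The right side of \eqref{eq:formal} is therefore
\[
-\omega\,\mathbf C_+\,F_h[\bu^+,\bu]\Big|_{-\ell}^\ell .
\]

We evaluate the three terms of $\bu$ separately. Since $\bu_{\rm reg}$ is smooth, $F_h[\bu^+,\bu_{\rm reg}]$ is constant across the horizon by \eqref{eq:green}. By Lemma~\ref{lem:singular}, $F_h[\bu^+,\bu^-]$ equals $-1$ on both sides. Finally, $F_h[\bu^+,\bu^+]$ equals $-1$ for $y>0$ and $-e^{-2\pi\bmu}$ for $y<0$. Hence
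\[
\sum_jh^{2j}\mathsf n_j=\omega|\mathbf C_+|^2\bigl(1-e^{-2\pi\bmu}\bigr).
\]
By \eqref{eq:AC}, $2\sinh(\pi\bmu)\,\mathbf C_+=e^{\pi\bmu}\mathbf A_+-\mathbf A_-$, and the claim follows.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Part (i) was proved at the beginning of the preceding subsection.

\medskip
\noindent\underline{Parts (ii) and (iii).}
Let $|d|=1$. By Proposition~\ref{prop:series}, the second term in \eqref{eq:corr} is $\mathsf n_0$. For $\omega\le1$, estimate \eqref{eq:corr} is \eqref{eq:nexp} with $n=1$.

For $\omega\ge1$, put $\mathcal E:=\omega|\beta|^2-\omega|d_3|^2$ and $\mathcal E_0:=\mathsf n_0-\omega|d_3|^2$. Propositions~\ref{prop:weak} and~\ref{prop:M} give $\|u\|_{-l}+\calM\preceq1$ for some $l$. So \eqref{eq:betalarge} and \eqref{eq:nexp} yield, for every $M'$ and some constant $C_2$,
\begin{equation}\label{eq:two}
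\mathcal E=\calO(\omega^{-M'}),\qquad \mathcal E=\mathcal E_0+h^2\mathsf n_1+\calO(h^4\omega^{C_2}).
\end{equation}
Apply this at $h=h_1$ and $h=h_1/2$, where $h_1=\min(h_0,\delta)\,\omega^{-r}$ and $r\ge1$. It follows that
\[
|\mathcal E_0|+|\mathsf n_1|\lesssim\omega^{2r-M'}+\omega^{C_2-2r}.
\]
Choosing first $r$ and then $M'$ large shows that $\mathcal E_0$ and $\mathsf n_1$ decay faster than any power of $\omega$.

If $h^2\omega^{C_2+M}\le1$, the second relation in \eqref{eq:two} gives $|\mathcal E-\mathcal E_0|\lesssim h^2\omega^{-M}$. Otherwise the first gives $|\mathcal E-\mathcal E_0|\lesssim\omega^{-C_2-2M}\le h^2\omega^{-M}$. This proves (iii). For $d=(1,0,0)$ we have $A_+=0$ and $|A_-|^2=\Gamma$, which gives (ii).

\medskip
\noindent\underline{Part (iv).}
Let $d=(1,0,0)$. Then $\bu$ vanishes on $(L,L+3)$, so $\mathbf A_0=\mathbf A_+=0$. Computing the flux of $\bu$ at $-\ell$ in two ways gives $|\mathbf A_-|^2=1-|\boldsymbol\rho|^2$. Therefore
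\begin{equation}\label{eq:allorders}
\sum_jh^{2j}\mathsf n_j=\omega\,\frac{1-|\boldsymbol\rho|^2}{e^{2\pi\bmu}-1}.
\end{equation}
By \eqref{eq:unitarity},
\[
\frac1{T_h(\omega)}=\frac{\log(1+\omega t)}{\omega},\qquad t:=\frac{1-|\rho|^2}{\omega|\beta|^2}.
\]
For $0<\omega\le\omega_1$, the numerator and the denominator of $t$ have uniform expansions in $h^2$. By \eqref{eq:Gamma}, their leading terms are bounded above and below by positive constants. The function $\omega^{-1}\log(1+\omega t)$ is smooth on $[0,\omega_1]\times[0,\infty)$. Hence $T_h$ is well defined for small $h$, and $1/T_h$ has a uniform expansion. By \eqref{eq:allorders} that expansion is $2\pi\bmu/\omega$. Together with Lemma~\ref{lem:singular}, this proves (iv).

\medskip
\noindent\underline{Part (v).}
Formula \eqref{eq:mu1} is proved in Appendix~\ref{app:mu1}. For the optimality, take a condensate with $c=1/v$. Then $Z=1$, so the system \eqref{eq:r} decouples, $\Gamma=1$ and $\rho_0=0$. At fixed $\omega$, \eqref{eq:allorders} gives
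\[
N_h(\omega)=\frac{1}{e^{2\pi(\omega/\kappa+h^2\mu_1)}-1}+\calO(h^4).
\]
Here $s_-=1-v^{-2}$ and $a=(1-s_-)/4$. Choose $v$ so that $s_-=y+y^4$ near $y=0$. Then $\Res\bigl(a/(Zs_-^4)\bigr)=-1$, and by \eqref{eq:mu1} the coefficient $\mu_1(\omega)$ vanishes for at most one $\omega>0$.
\end{proof}

\appendix

\section{The first correction to the temperature}\label{app:mu1}

Write $u=\usg$, and let $G(\omega)$ be the right side of \eqref{eq:mu1res}. We show that $G$ is an even polynomial, and we identify it from its behavior as $\omega\to0$ and as $\omega\to\infty$. Limits of Laurent series are taken coefficient by coefficient.

Let $z=i\omega/\kappa$, and let $\sum\mathsf a_ny^n$ be the Taylor series of $\phi_0$. By \eqref{eq:indicial}, $n(z+n)\mathsf a_n$ is a linear combination of $\mathsf a_0,\dots,\mathsf a_{n-1}$ whose coefficients are polynomials in $\omega$. Hence $(z+1)\cdots(z+n)\mathsf a_n$ is a polynomial. The residue of $q|u'|^2$ involves only $z\mathsf a_0$ and $(z+1)\mathsf a_1$, so it is a polynomial. The residue of $a|u''|^2$ is a combination of the products $t_n\bar t_m$ with $n+m\le3$, where
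\[
t_n:=(z+n)(z+n-1)\mathsf a_n .
\]
Now $t_0$, $t_1$, $t_2$ and $(z+1)t_3$ are polynomials, and $\bar t_0=z(z+1)\mathsf a_0$. Thus $G$ is a polynomial. It is even, because replacing $\omega$ by $-\omega$ conjugates the recursion.

Let $\omega\to0$. Since $P_0^{\mu_0}1=\calO(\omega)$, we have $\mathsf a_n=\calO(\omega)$ for $n\ge1$. By \eqref{eq:fb}, the smooth function $\tilde b=|y|^{-i\mu_0}b_0[u]$ satisfies
\[
(D+\mu_0/y)\tilde b=w(\omega-D-\mu_0/y)\phi_0,\qquad \tilde b(0)=-w_0^{\frac12}.
\]
So its non-constant Taylor coefficients are also $\calO(\omega)$. The first equation of \eqref{eq:fb} then gives $\omega^{-1}|y|^{-i\mu_0}Du\to w_0^{-1/2}W$. Therefore
\[
\omega^{-2}G(\omega)\to w_0^{-1}\Res\bigl(a(W')^2+qW^2\bigr).
\]

Let $\omega\to\infty$. The quotient $\varrho=r_+/r_-$ is smooth near $0$, and $\varrho(0)=0$. By \eqref{eq:r},
\[
s_-\varrho'+i\omega\Bigl(1-\frac{s_-}{s_+}\Bigr)\varrho=s_-\gamma\,(1-\varrho^2).
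\]
By induction, every Taylor coefficient of $\varrho$ is $\calO(\omega^{-1})$. Moreover, \eqref{eq:r} and \eqref{eq:fprime} give
\[
u'=\frac{i\omega}{\sqrt Z}\Bigl(\frac1{s_-}+\frac{\varrho}{s_+}\Bigr)r_-,\qquad
r_-'=\Bigl(\frac{i\omega}{s_-}+\gamma\varrho\Bigr)r_-,\qquad |r_-|^2=\frac1{1-|\varrho|^2}.
\]
Hence $\omega^{-4}|u''|^2\to Z^{-1}s_-^{-4}$ and $\omega^{-4}|u'|^2\to0$, so that
\[
\omega^{-4}G(\omega)\to\Res\frac{a}{Zs_-^4}.
\]
The two limits determine the even polynomial $G=2\omega\mu_1$, and \eqref{eq:mu1} follows.

For the models \eqref{eq:CJ} we have $Z=1$. Up to a constant phase on each side of the horizon, $u=\exp\bigl(i\omega\int^x(v-1)^{-1}\bigr)$. Also $Q=\pm v\partial_x^4$ and $dy=dx/v$. The residue of a one-form does not depend on the coordinate, so
\[
2\omega\mu_1=\Res_{y=0}\,(\bar u\,Qu)=\pm\Res_{x=0}|\partial_x^2u|^2=\pm\,\omega^2\Res_{x=0}\frac{\omega^2+(\partial_xv)^2}{(v-1)^4}.
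\]
This is \eqref{eq:CJtemp}.

\end{document}
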